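\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Avoidance and uniqueness with incompressible transport]{Avoidance and uniqueness for Brakke flows\\ with rough incompressible transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider hypersurfaces in $\R^n$ moving with velocity $v=h+u^\perp$ in the sense of Brakke, where $h$ is the mean curvature vector and $u$ is a given vector field. Existence and regularity are known for $u$ in a subcritical Sobolev class, but such fields are too rough for the usual comparison arguments. We prove that if $u$ is divergence free and subcritical, then two flows which are initially disjoint stay disjoint, through all singularities, with a linear lower bound on their distance. The field may be unbounded, or merely H\"older continuous. It follows that strong solutions are unique even among Brakke flows, that there is a level set flow depending continuously on $u$, and that for generic initial data the evolving phase is unique for all time. Avoidance fails for compressible fields and for supercritical ones.
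\end{abstract}
\maketitle

\section{Introduction}
Given a time-dependent vector field $u$ on $\R^n$, we consider families of hypersurfaces $\{M_t\}_{t\ge0}$ whose normal velocity is
\begin{equation}\label{law}
v=h+u^\perp .
\end{equation}
Here $h$ is the mean curvature vector and $u^\perp$ is the normal part of $u$. For $u=0$ this is the mean curvature flow. For $\dv u=0$ it is the law of the interface in a model of incompressible two-phase fluids \cite{LST,LT2}. Singularities occur in general, and the flow is continued past them either as a level set flow \cite{CGG,ES} or as a Brakke flow \cite{Br}. In the second approach, \eqref{law} means that
\begin{equation}\label{br0}
\frac{d}{dt}\int_{M_t}\psi\,d\mathcal H^{n-1}\le\int_{M_t}\big\{(\nabla\psi-\psi h)\cdot(h+u^\perp)+\partial_t\psi\big\}\,d\mathcal H^{n-1}
\quad\text{for all }\psi\ge0 .
\end{equation}

The velocity of a fluid is typically controlled only in a Sobolev norm, and \eqref{br0} is well suited to such fields. Takasao and Tonegawa \cite{TT} constructed global solutions when
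\begin{equation}\label{sob}
u\in L^q((0,T);W^{1,\beta}(\R^n)),\qquad 2<q<\infty,\qquad \frac n\beta+\frac2q<2,
\end{equation}
with $\beta\ge4/3$ if $n=2$. The local regularity theory is due to Kasai and Tonegawa \cite{KT}. Mori, Tomimatsu and Tonegawa \cite{MTT} showed that the solution starting from a $C^1$ hypersurface satisfies \eqref{law} in the strong sense for a short time. Their regularity theorem has an extra hypothesis on the time derivative, which was removed by Motegi \cite{Mo}. Existence has also been proved for a critical class in the plane \cite{LT1} and for gradients of rough weights \cite{KLT}.

These works leave open whether \eqref{law} determines the motion. For regular $u$ the answer rests on the avoidance principle, which says that disjoint flows stay disjoint \cite{Il,HW}. One looks at two nearest points $x,y$ and finds that their distance decreases at a rate of at most $|u(x)-u(y)|$. This requires $u$ to be essentially Lipschitz, as does the comparison principle for viscosity solutions. The obstruction is real: for every $\beta<\infty$ there is $u\in W^{1,\beta}$ for which two smooth solutions collide (Section \ref{s:ex}). The weak-strong uniqueness theory of \cite{FHLS} concerns $u=0$. To our knowledge, no avoidance principle was available for non-Lipschitz fields of class \eqref{sob}, and the strong solution of \cite{MTT} was not known to be unique.

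We show that incompressibility removes the obstruction in the whole range \eqref{sob}.

\begin{theorem}\label{brief}
Let $\dv u=0$. Suppose that $u$ satisfies \eqref{sob}, or that $u$ has compact support and belongs to $L^q((0,T);C^{0,\gamma})$ for some $q>2$ and $\gamma>0$. Then any two compact Brakke flows $M_t$ and $\tilde M_t$ with velocity $h+u^\perp$ satisfy
\[
\dist(M_t,\tilde M_t)\ge c\min\{\dist(M_0,\tilde M_0),1\}\qquad\text{for all }t\in[0,T].
\]
The constant $c>0$ depends only on $n$, $T$, the exponents, the size of $u$ and a bound for the area ratios.
\end{theorem}

Both flows may be singular and may have any multiplicity. We draw three consequences. A strong solution contains every Brakke flow with the same initial surface, so the solution of \cite{MTT} is unique when $\dv u=0$. There is a level set flow for \eqref{law}, and it depends continuously on $u$. Finally, in a strictly nested family of initial domains, all but countably many have at most one evolution. For those domains the phase constructed in \cite{TT} does not depend on the approximation or on the subsequence. The curvature term is essential for these results, since pure transport by a H\"older continuous divergence free field can have more than one solution \cite{ABC}.

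The proof does not use the maximum principle. We convolve one flow with a Gaussian whose width is a small multiple of the initial distance, and insert the result as a weight in Huisken's monotonicity formula \cite{Hu} for the other flow. The main step is an inequality for this weight which holds for every integral varifold and controls the angle between the tangent planes of the two flows (Lemma \ref{l:tilt}). This control lets us integrate the transport term by parts as though the flows were parallel hyperplanes (Lemma \ref{l:drift}). Several tools are borrowed. Weights in the monotonicity formula go back to Ecker and Huisken \cite{EH}, and doubling of variables to Kruzhkov \cite{Kr}. The Gaussian convolution is a smooth substitute for the squared distance function used by Ambrosio and Soner \cite{AS}. Writing a drift as the divergence of an antisymmetric matrix is a standard device for linear equations \cite{Os}.

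Section \ref{s:res} contains the definitions and precise statements. The avoidance principle is proved in Sections \ref{s:core} and \ref{s:gen}, and its consequences in Sections \ref{s:ws} and \ref{s:ls}. Section \ref{s:ex} shows that the hypotheses are needed.

\section{Main results}\label{s:res}
\subsection{Basic notation}
Let $n\ge2$, $k:=n-1$ and $0<T<\infty$. A hyperplane is identified with the orthogonal projection $P$ onto it, and $P^\perp:=I-P$. For matrices we write $A:B:=\sum_{i,j}A_{ij}B_{ij}$ and $(\dv\omega)_i:=\sum_j\partial_j\omega_{ij}$. Let $g_\sigma\geq 0$ be the Bessel kernel of order $\sigma$. The space $H^{\sigma,\beta}$ consists of the functions $g_\sigma*F$ with $F\in L^\beta(\R^n)$, normed by $\|F\|_{L^\beta}$. For $1<\beta<\infty$ one has $H^{1,\beta}=W^{1,\beta}$.

\subsection{Setting of the problem}
We fix $\sigma>0$, $1<\beta<\infty$ and $2<q<\infty$ such that
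\begin{equation}\label{expo}
1<\sigma\beta<n,\qquad p:=\frac{k\beta}{n-\sigma\beta}\ge2,\qquad \alpha:=1-\frac kp-\frac2q>0,
\end{equation}
and define the Banach space
\[
\cU:=\{u\in L^q((0,T);H^{\sigma,\beta}(\R^n;\R^n)):\ \dv u=0\}.
\]
If $\mu(B_r(x))\le\Theta r^k$ for all balls, Adams' inequality \cite[Theorem 7.2.2]{AH} states that
\begin{equation}\label{adams}
\|g_\sigma*F\|_{L^p(\mu)}\le C\,\Theta^{1/p}\|F\|_{L^\beta}.
\end{equation}
In particular $u(\cdot,t)$ has a trace in $L^p(\mu)$, which is the limit of its mollifications.

\begin{remark}
For $\sigma=1$ and $\beta<n$, \eqref{expo} is exactly the assumption of \cite{TT,MTT}. The case $\beta\ge n$ of \eqref{sob} is covered by taking $\sigma$ slightly below $n/\beta$. Compactly supported $C^{0,\gamma}$ fields are covered by taking $\sigma<\gamma$ and $\beta$ slightly below $n/\sigma$.
\end{remark}

Following \cite{TT}, we call a family of Radon measures $\{\mu_t\}_{t\in[0,T]}$ a \emph{Brakke flow with forcing $b$} if the following hold.
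\begin{itemize}
\item[(B1)] $\spt\mu_0$ is compact, $\sup_t\mu_t(\R^n)<\infty$, and there is $\Theta\geq1$ with $\mu_t(B_r(x))\le\Theta r^k$ for all $x,r,t$.
\item[(B2)] For a.e.~$t$, $\mu_t$ is the weight of an integral $k$-varifold with generalized mean curvature $h$. Moreover $\int_0^T\!\int|h|^2d\mu_tdt<\infty$ and $\|b\|_{L^{p,q}}:=\big(\int_0^T\|b\|^q_{L^p(\mu_t)}dt\big)^{1/q}<\infty$.
\item[(B3)] For $0\le t'<t''\le T$ and non-negative $\psi\in C^1_c(\R^n\times[0,T])$,
\[
\int\psi\,d\mu_t\Big|_{t=t'}^{t''}\le\int_{t'}^{t''}\mathcal B_t(\psi)\,dt,\qquad
\mathcal B_t(\psi):=\int\big\{(\nabla\psi-\psi h)\cdot(h+b^\perp)+\partial_t\psi\big\}\,d\mu_t .
\]
\end{itemize}
If $P$ is the tangent plane of $\mu_t$, then $\int(P:\nabla Y+h\cdot Y)\,d\mu_t=0$ for $Y\in C^1_c$ by the definition of $h$. Also $Ph=0$ by \cite[Chapter 5]{Br}. We write $S$ for the closure of $\bigcup_t\spt\mu_t\times\{t\}$ and $S_t$ for its time slices. Objects belonging to a second flow $\tilde\mu_t$ carry a tilde, and
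\[
d(t):=\dist(S_t,\tilde S_t).
\]

A \emph{phase} for a Brakke flow is a continuous curve $t\mapsto\chi_t\in L^1(\R^n)$ of characteristic functions such that $\spt|\nabla\chi_t|\subset\spt\mu_t$ for a.e.~$t$. Then $\chi$ is locally constant on $(\R^n\times[0,T])\setminus S$. This set therefore splits into relatively open sets $\cI$ and $\cO$ on which $\chi=1$ and $\chi=0$, respectively. The flow with phase \emph{starts from} a bounded open set $A$ if $\chi_0=\chi_A$ and $\spt\mu_0\subset\partial A$. By \cite[Theorems 2.2 and 2.3]{TT}, if $u$ satisfies \eqref{sob} and $\partial A$ is $C^1$, there is a Brakke flow with forcing $u$ and with a phase which starts from $A$, and $\mu_0=\mathcal H^k\llcorner\partial A$.

A \emph{strong solution} is a family $\{M_t\}_{t\in[0,T]}$ of compact embedded hypersurfaces with the following property. Its space-time track is locally the graph of a function $\varphi(y,t)$ such that $\varphi$ and $\nabla\varphi$ are continuous up to $t=0$, $\partial_t\varphi$ and $\nabla^2\varphi$ are in $L^q_tL^p_y$ away from $t=0$, and
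\begin{equation}\label{graph}
\partial_t\varphi=\Delta\varphi-\frac{\nabla^2\varphi(\nabla\varphi,\nabla\varphi)}{1+|\nabla\varphi|^2}+u\cdot(-\nabla\varphi,1)\quad\text{a.e.}
\end{equation}
Under \eqref{sob}, such a solution exists for a short time from the boundary of any bounded $C^1$ domain \cite[Theorem 2.3]{MTT}.

\subsection{Statement of main results}
The first theorem contains Theorem \ref{brief}. It also allows small arbitrary errors in the velocities.

\begin{theorem}\label{t:avoid}
For $K,\Theta<\infty$ there is $c=c(n,\sigma,\beta,q,T,K,\Theta)>0$ with the following property. Let $u\in\cU$ with $\|u\|_\cU\le K$. Let $\mu_t$ and $\tilde\mu_t$ be Brakke flows with forcings $u+f$ and $u+\tilde f$, both satisfying {\rm(B1)} with $\Theta$. If
\[
0<d_0\le\min\{d(0),1\}\quad\text{and}\quad\|f\|_{L^{p,q}}+\|\tilde f\|_{L^{p,q}}\le c\,d_0,
\]
then $d(t)\ge c\,d_0$ for all $t\in[0,T]$.
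\end{theorem}

\begin{theorem}\label{t:ws}
Let $u\in\cU$ and let $\{M_t\}_{t\in[0,T]}$ be a strong solution. Every Brakke flow $\tilde\mu_t$ with forcing $u$ and $\spt\tilde\mu_0\subset M_0$ satisfies $\spt\tilde\mu_t\subset M_t$ for all $t\in[0,T]$. In particular, there is at most one strong solution with a given $C^1$ initial surface.
\end{theorem}

\begin{theorem}\label{t:ls}
Let $w_0\in C^\infty(\R^n)$ with $w_0\le1$ and $w_0=1$ outside a compact set. There is a unique continuous map $u\mapsto w[u]$ from $\cU$ to $C_b(\R^n\times[0,T])$ such that $w=w[u]$ satisfies $w\le1$, $w(\cdot,0)=w_0$, and the following for every $s<1$.
\begin{enumerate}
\item If a Brakke flow with forcing $u$ has $\spt\mu_0\subset\{w_0=s\}$, then $S\subset\{w=s\}$.
\item If it also has a phase and starts from $\{w_0<s\}$, then $\{w<s\}\subset\cI\subset\{w\le s\}$.
\end{enumerate}
For each $u\in\cU$ and all but countably many $s<1$, any two flows as in {\rm(2)} have the same phase for all $t\in[0,T]$.
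\end{theorem}

Exceptional levels cannot be excluded, since fattening occurs already for $u=0$. We do not treat the critical case $\alpha=0$, and we make no claim that multiplicities are unique.

\section{Proof of Theorem \ref{t:avoid}: the case of a $C^1$ stream matrix}\label{s:core}
A formal computation shows why incompressibility helps. Write $u=(u',u_n)$. If $\dv u=0$, the transport term in \eqref{graph} equals
\[
u_n(y,0,t)-\dv_y\int_0^{\varphi(y,t)}u'(y,s,t)\,ds .
\]
In the equation for the gap $\varphi-\tilde\varphi$ between two graphs, the transport therefore appears as $\dv_y((\varphi-\tilde\varphi)\bar u)$, where $\bar u$ is an average of $-u'$. No derivative of $u$ is involved, and Harnack's inequality should keep the gap open. The next proposition carries this out for flows which are not graphs.

\begin{proposition}\label{p:core}
There are $\kappa,\lambda\in(0,1)$, depending only on $n,p,q,\Theta$, with the following property. Let $\mu_t$ and $\tilde\mu_t$ be Brakke flows on $[0,T]$ satisfying {\rm(B1)} with $\Theta$, with forcings $b=\dv\omega+f$ and $\tilde b=\dv\tilde\omega+\tilde f$. Here $\omega(\cdot,t)$ and $\tilde\omega(\cdot,t)$ are antisymmetric matrix fields of class $C^1$. Let $0<d_0\le d(0)$, and suppose that for a.e.~$t$ and all $x,y$,
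\begin{equation}\label{hypG}
|\nabla\omega|\le G,\qquad|\nabla\tilde\omega|\le\tilde G,\qquad|\omega(x)-\tilde\omega(y)|\le(|x-y|+d_0)(G(x)+\tilde G(y)).
\end{equation}
Put $m(t):=\|G\|_{L^p(\mu_t)}+\|\tilde G\|_{L^p(\tilde\mu_t)}$ and $e(t):=\|f\|_{L^p(\mu_t)}+\|\tilde f\|_{L^p(\tilde\mu_t)}$. If
\begin{equation}\label{small}
T^{\alpha/2}\|m+e\|_{L^q(0,T)}+\frac1{d_0}\sup_{t_1\le T}\int_0^{t_1}\frac{e(t)\,dt}{(t_1-t)^{k/2p}}\le\kappa,
\end{equation}
then $d(t)\ge\lambda d_0$ for all $t\in[0,T]$.
\end{proposition}

For a point $(x_0,t_1)$ and $\tau:=t_1-t>0$, we use the notation
\[
\rho=\rho_{(x_0,t_1)}:=(4\pi\tau)^{-k/2}e^{-|x-x_0|^2/4\tau},\qquad a:=\nabla\rho/\rho,\qquad W:=h-P^\perp a .
\]
Summing (B1) over annuli gives, for $1\le r<\infty$ with conjugate exponent $r'$,
\begin{equation}\label{kern}
\|\rho\|_{L^{r'}(\mu_t)}+\tau^{1/2}\|\nabla\rho\|_{L^{r'}(\mu_t)}\le C\,\Theta^{1-1/r}\tau^{-k/2r}.
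\end{equation}
Since $\alpha>0$, H\"older's inequality gives, for $g\ge0$ with $\|g\|=\|g\|_{L^q(0,t_1)}$,
\begin{equation}\label{time}
\int_0^{t_1}\frac{g^2\,dt}{\tau^{k/p}}\le Ct_1^{\alpha}\|g\|^2,\qquad
\int_0^{t_1}\frac{g\,dt}{\tau^{1/2+k/2p}}\le Ct_1^{\alpha/2}\|g\|,\qquad
\int_0^{t_1}\frac{g\,dt}{\tau^{k/2p}}\le Ct_1^{(1+\alpha)/2}\|g\|.
\end{equation}
The masses are finite, so Gaussian test functions are admissible in (B3) and in the first variation.

The first two lemmas are known in essence \cite{Hu,EH,KT}. We prove them in the form we need.

\begin{lemma}\label{l:mono}
Let $\Phi\in C^2_b(\R^n)$. For a.e.~$t<t_1$,
\begin{equation}\label{mono}
\mathcal B_t(\rho\Phi)=\int\rho\,\big\{-\Phi|W|^2-\Phi\,W\cdot b-P:\nabla^2\Phi+\nabla\Phi\cdot P^\perp b\big\}\,d\mu_t .
\end{equation}
In particular, for $t'<t''<t_1$,
\begin{equation}\label{mono2}
\int\rho\,d\mu_{t''}\le\int\rho\,d\mu_{t'}+C\,\Theta^{1-2/p}(t''-t')^\alpha\|b\|^2_{L^{p,q}}.
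\end{equation}
\end{lemma}
\begin{proof}
Add to $\mathcal B_t(\rho\Phi)$ the vanishing integral of $P:\nabla Y+h\cdot Y$ with $Y=\Phi\nabla\rho-\rho\nabla\Phi$. We have $P:\nabla Y=\Phi P:\nabla^2\rho-\rho P:\nabla^2\Phi$ and $\partial_t\rho+P:\nabla^2\rho=-\rho|P^\perp a|^2$. Together with $Ph=0$, this gives \eqref{mono}. For $\Phi=1$ the integrand is at most $\rho|b|^2/4$, and \eqref{mono2} follows from \eqref{kern} with $r=p/2$ and \eqref{time}.
\end{proof}

\begin{lemma}\label{l:spt}
There are $\kappa_0,R>0$, depending only on $n,p,q,\Theta$, such that the following hold for a Brakke flow with forcing $b$.
\begin{enumerate}
\item If $(x_0,t_1)\in S$, $0\le t<t_1$ and $(t_1-t)^{\alpha/2}\|b\|_{L^{p,q}}\le\kappa_0$, then
\[
\mu_t(B_{R\sqrt{t_1-t}}(x_0))\ge\tfrac14(t_1-t)^{k/2}.
\]
\item $S$ is compact and $S_0=\spt\mu_0$. Each point of $S$ at a positive time is a limit of points of $S$ at earlier times.
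\item If $U\subset\R^n\times[0,T]$ is relatively open, contains $S_0\times\{0\}$, and its relative boundary does not meet $S$, then $S\subset U$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (B3), a flow which vanishes in a ball at some time vanishes there at all later times. Hence $(x_0,t_1)$ is a limit of points $(x',t')$ such that $\mu_{t'}$ is integral and has a tangent plane of multiplicity at least one at $x'$. Apply \eqref{mono2} on $[t,t']$ with the pole $(x',t'+\varepsilon)$. Let $\varepsilon\downarrow0$, and then let $(x',t')\to(x_0,t_1)$. For small $\kappa_0$ we obtain $\int\rho_{(x_0,t_1)}d\mu_t\ge1/2$. By (B1), the region $|x-x_0|\ge R\sqrt{t_1-t}$ contributes at most $C\Theta e^{-R^2/8}$, which is less than $1/4$ for large $R$. This proves (1).

Part (2) follows from (1), which we apply finitely many times to see that $S$ is bounded. In (3), the set $S\setminus U$ is compact and disjoint from $\overline U$. If it were non-empty, it would have a point of least time. That time is positive, which contradicts (2).
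\end{proof}

We now fix a time at which (B2) holds for both flows. The variable $x$ belongs to $\mu_t$, with tangent plane $P$ and unit normal $\nu$. The variable $y$ belongs to $\tilde\mu_t$, with tangent plane $Q$ and unit normal $\tilde\nu$. Define
\[
z:=x-y,\qquad\phi:=e^{-|z|^2/2},\qquad\theta:=\sqrt{1-(\nu\cdot\tilde\nu)^2},\qquad Z:=\tilde h-Q^\perp Pz .
\]
The operator norms of $P-Q$, $Q^\perp P$ and $P^\perp Q$ equal $\theta$. Also $Q:P^\perp=\theta^2$ and $Q:P=k-\theta^2$. Since $\nabla_y\phi=\phi z$, every $C^1$ field $Y=Y(y)$ satisfies
\begin{equation}\label{ibp}
\int\phi\,\big\{Q:\nabla_yY+z\cdot QY+\tilde h\cdot Y\big\}\,d\tilde\mu_t=0 .
\end{equation}
The left side of the next inequality is what Brakke's inequality without forcing gives for $(\partial_t-P:\nabla^2)\int\phi\,d\tilde\mu_t$.

\begin{lemma}\label{l:tilt}
Let $\Lambda:=\sqrt{2k+76}$. If $\dist(x,\spt\tilde\mu_t)\ge\Lambda$, then for every hyperplane $P$,
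\[
\int\phi\,\big\{-|\tilde h|^2+z\cdot\tilde h+k-|Pz|^2\big\}\,d\tilde\mu_t\le-\frac14\int\phi\,(|Z|^2+\theta^2)\,d\tilde\mu_t .
\]
\end{lemma}
\begin{proof}
All integrals are taken with respect to $\tilde\mu_t$. Write $z=\xi+\zeta\nu$ with $\xi=Pz$. For $Y=\xi-\zeta\nu$, the expression in braces in \eqref{ibp} is
\[
-(k-2\theta^2)+|Q\xi|^2-\zeta^2\theta^2+\tilde h\cdot(\xi-\zeta\nu).
\]
Add it to the integrand on the left side of the lemma. The sum is
\[
-|\tilde h|^2+2\tilde h\cdot\xi-|Q^\perp\xi|^2+(2-\zeta^2)\theta^2=-|Z|^2+(2-\zeta^2)\theta^2,
\]
because $Q\tilde h=0$. So the left side equals
\begin{equation}\label{exact}
-J+2\int\phi\,\theta^2,\qquad\text{where }J:=\int\phi\,(|Z|^2+\zeta^2\theta^2).
\end{equation}
The integrand can be positive only in the slab $|\zeta|\le2$. We show that $J$ controls the whole mass of this slab.

Choose $\eta\in C^1(\R;[0,1])$ with $\eta=1$ on $[-2,2]$, $\eta=0$ outside $[-4,4]$ and $|\eta'|\le1$. Then $2|\eta'(\zeta)|\le|\zeta|$. For $Y=\eta(\zeta)^2\xi$ we compute
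\begin{align*}
Q:\nabla_yY&=-\eta^2(k-\theta^2)-2\eta\eta'\,\xi\cdot Q\nu,\\
z\cdot QY&=\eta^2(|Q\xi|^2+\zeta\,\xi\cdot Q\nu),\qquad
\tilde h\cdot Y=\eta^2(Z\cdot\xi+|Q^\perp\xi|^2).
\end{align*}
Since $|Q\nu|=\theta$, \eqref{ibp} yields
\[
\int\phi\,\eta^2(|\xi|^2-k)\le\int\phi\,\eta|\xi|\,(|Z|+2|\zeta|\theta)\le\frac12\int\phi\,\eta^2|\xi|^2+\frac52J .
\]
Thus $\int\phi\,\eta^2(|\xi|^2-2k)\le5J$. At points of $\spt\tilde\mu_t$ where $\eta\ne0$, we have $|\xi|^2\ge\Lambda^2-16=2k+60$. Hence $\int\phi\,\eta^2\le J/12$, and
\[
\int\phi\,\theta^2\le\int\phi\,\eta^2+\frac14\int\phi\,\zeta^2\theta^2\le\frac J3 .
\]
It follows that \eqref{exact} is at most $-J/3$, while $\int\phi\,(|Z|^2+\theta^2)\le4J/3$.
\end{proof}

Incompressibility enters only in the next lemma. Put $D:=\omega(x)-\tilde\omega(y)$, and write $\iint$ for the integral with respect to $d\mu_t(x)\,d\tilde\mu_t(y)$.

\begin{lemma}\label{l:drift}
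With $C=C(n)$,
\begin{align*}
&\iint\rho\phi\;z\cdot\big(Q^\perp\dv\tilde\omega(y)-P^\perp\dv\omega(x)\big)\\
&\quad\le C\iint\rho\phi\,\Big\{(|a|+|W|+|\tilde h|)|z||D|+\theta(1+|z|^2)|D|+\theta|z|\big(|\nabla\omega(x)|+|\nabla\tilde\omega(y)|\big)\Big\}.
\end{align*}
\end{lemma}
\begin{proof}
By antisymmetry $\sum_{i,j}\nu_i\nu_j\partial_\nu\omega_{ij}=0$. So the normal part of $\dv\omega$ contains only tangential derivatives:
\begin{equation}\label{tang}
z\cdot P^\perp\dv\omega=\sum_{i,j,l}(P^\perp z)_i\,P_{jl}\,\partial_l\omega_{ij}.
\end{equation}
The same identity holds for $Q$ and $\tilde\omega$. Define
\[
Y:=D^TQ^\perp z,\qquad\tilde Y:=D^TP^\perp z .
\]
For fixed $y$, the field $Y$ is $C^1$ in $x$, because it does not involve $P$. Likewise $\tilde Y$ is $C^1$ in $y$ for fixed $x$. Let $\mathcal E$ stand for any term bounded by $C\theta\{|D|+|z|(|\nabla\omega|+|\nabla\tilde\omega|)\}$. By \eqref{tang},
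\begin{align*}
P:\nabla_xY&=\sum_{i,j,l}(Q^\perp z)_iP_{jl}\partial_l\omega_{ij}+D:(Q^\perp P)=z\cdot P^\perp\dv\omega+\mathcal E,\\
Q:\nabla_y\tilde Y&=-\sum_{i,j,l}(P^\perp z)_iQ_{jl}\partial_l\tilde\omega_{ij}-D:(P^\perp Q)=-z\cdot Q^\perp\dv\tilde\omega+\mathcal E .
\end{align*}
Test the first variation of $\mu_t$ with $\rho\phi Y$, noting that $h+Pa=W+a$, and use \eqref{ibp} with $\tilde Y$. This gives
\begin{align*}
-\iint\rho\phi\;z\cdot P^\perp\dv\omega&=\iint\rho\phi\,\big\{(W+a)\cdot Y-z\cdot PY+\mathcal E\big\},\\
\iint\rho\phi\;z\cdot Q^\perp\dv\tilde\omega&=\iint\rho\phi\,\big\{\tilde h\cdot\tilde Y+z\cdot Q\tilde Y+\mathcal E\big\}.
\end{align*}
We add the two identities and use $|Q\tilde Y-PY|\le2\theta|z||D|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:core}]
The hypotheses are invariant under parabolic rescaling, in which $\omega$ becomes $\omega(\ell x,\ell^2t)$ and the fields $b,f,G$ are also multiplied by $\ell$. So we may assume that $d_0=L$, where $L>\Lambda+2R$ is a constant depending on $n,p,q,\Theta$ to be fixed below. We take $\kappa$ so small that Lemma \ref{l:spt}(1) applies to both flows on all of $[0,T]$. We claim that $d(t)>\Lambda$ for all $t$, which proves the proposition with $\lambda=\Lambda/L$.

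Suppose not. By compactness there are a first time $t_1$ with $d(t_1)\le\Lambda$ and points $x_0\in S_{t_1}$, $y_0\in\tilde S_{t_1}$ with $|x_0-y_0|\le\Lambda$. If $t_1\le1$, Lemma \ref{l:spt}(1) gives $d(0)\le\Lambda+2R<L$, which is impossible. So $t_2:=t_1-1$ is positive. With $\rho=\rho_{(x_0,t_1)}$, define
\[
I(t):=\iint\rho(x,t)\,\phi(x-y)\,d\mu_t(x)\,d\tilde\mu_t(y).
\]
By Lemma \ref{l:spt}(1), both $\mu_{t_2}(B_R(x_0))$ and $\tilde\mu_{t_2}(B_R(y_0))$ are at least $1/4$. At time $0$ we have $|z|\ge L$ on the supports, so $\phi\le e^{-L^2/4}e^{-|z|^2/4}$. Therefore
\begin{equation}\label{ends}
I(t_2)\ge c_1,\qquad I(0)\le C_1e^{-L^2/4},
\end{equation}
where $c_1,C_1>0$ depend only on $n,p,q,\Theta$. Fix $L$ such that $I(0)\le c_1/2$. From now on $C$ may depend on $L$.

Brakke's inequality obeys the product rule
\begin{equation}\label{prod}
I(t_2)-I(0)\le\int_0^{t_2}\Big\{\mathcal B_t\Big(\rho\int\phi\,d\tilde\mu_t\Big)+\tilde{\mathcal B}_t\Big(\int\rho\phi\,d\mu_t\Big)\Big\}\,dt,
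\end{equation}
where the time derivative falls on $\rho$ in the first term and is omitted in the second. To see this, subdivide $[0,t_2]$. On each subinterval $[s',s'']$, apply (B3) for $\mu_t$ with the test function $\rho\int\phi\,d\tilde\mu_{s''}$, and for $\tilde\mu_t$ with the test function $\int\rho(\cdot,s')\phi\,d\mu_{s'}$. The left sides add up to $I(s'')-I(s')$. By (B3), both flows are weakly continuous outside a countable set of times. So for a.e.~$t$ the test functions converge in $C^1$ as the mesh tends to zero, and \eqref{prod} follows from (B2) and dominated convergence.

By \eqref{mono}, $\nabla_x\phi=-\phi z$ and $-P:\nabla_x^2\phi=\phi(k-|Pz|^2)$, the integrand in \eqref{prod} equals
\[
\iint\rho\phi\,\Big\{-|W|^2+\big(-|\tilde h|^2+z\cdot\tilde h+k-|Pz|^2\big)-W\cdot b-\tilde h\cdot\tilde b+z\cdot(Q^\perp\tilde b-P^\perp b)\Big\}.
\]
Since $t<t_1$, Lemma \ref{l:tilt} applies at $\mu_t$-a.e.~$x$. Thus the first two terms contribute at most $-\frac14\iint\rho\phi\,(|W|^2+|Z|^2+\theta^2)$. Put $\Gamma:=G(x)+\tilde G(y)$ and $F:=|f(x)|+|\tilde f(y)|$. We have
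\[
|\tilde h|\le|Z|+\theta|z|,\qquad|b|+|\tilde b|\le C\Gamma+F,\qquad|D|\le(|z|+L)\Gamma .
\]
By Lemma \ref{l:drift}, the remaining terms contribute at most
\[
C\iint\rho\phi\,(1+|z|)^3\big\{(|W|+|Z|+\theta)(\Gamma+F)+|a|\Gamma+F\big\}.
\]
Young's inequality now bounds the integrand in \eqref{prod} by
\[
C\iint\big\{\rho\,(\Gamma+F)^2+|\nabla\rho|\,\Gamma+\rho F\big\}(1+|z|)^6\phi .
\]
By (B1), the marginals of the measure $(1+|z|)^6\phi\,d\mu_t\,d\tilde\mu_t$ are at most $C\mu_t$ and $C\tilde\mu_t$. We apply H\"older's inequality for this measure, followed by \eqref{kern}, \eqref{time} and \eqref{small}:
\[
I(t_2)-I(0)\le C\int_0^{t_2}\Big\{\frac{(m+e)^2}{\tau^{k/p}}+\frac{m}{\tau^{1/2+k/2p}}+\frac e{\tau^{k/2p}}\Big\}\,dt\le C\kappa .
\]
For small $\kappa$ this contradicts \eqref{ends}.
\end{proof}

\section{Proof of Theorem \ref{t:avoid}: the general case}\label{s:gen}
Let $u_j$ be the spatial mollifications of $u$. Then $u_j\to u$ in $\cU$.

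\begin{lemma}\label{l:stream}
There are antisymmetric matrix fields $\omega_j$, smooth in space, and functions $G_j$ such that for a.e.~$t$,
\[
\dv\omega_j=u_j,\qquad|\nabla\omega_j|\le G_j,\qquad|\omega_j(x)-\omega_j(y)|\le|x-y|(G_j(x)+G_j(y)).
\]
Moreover $\|G_j(\cdot,t)\|_{L^p(\mu)}\le C\Theta^{1/p}\|u(\cdot,t)\|_{H^{\sigma,\beta}}$ whenever $\mu(B_r(x))\le\Theta r^k$ for all balls. The constant is independent of $j$.
\end{lemma}
\begin{proof}
We omit $j$ and $t$. Define $\omega$ by $\omega(0)=0$ and
\[
\nabla\omega_{il}=\nabla\Delta^{-1}(\partial_lu_i-\partial_iu_l).
\]
The right side is a curl free field given by second order Riesz transforms of the mollified field, so it is smooth. Since $\dv u=0$, we get $\dv\omega=u$. The Riesz transforms are bounded on $L^\beta$ and commute with convolutions. Hence $\nabla\omega=g_\sigma*F$ with $\|F\|_{L^\beta}\le C\|u\|_{H^{\sigma,\beta}}$.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Every $C^1$ function satisfies
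\[
|\omega(x)-\omega(y)|\le C|x-y|\big(\mathcal M|\nabla\omega|(x)+\mathcal M|\nabla\omega|(y)\big).
\]
We take $G:=C\mathcal M|\nabla\omega|$. Then $G\le Cg_\sigma*\mathcal M|F|$, and the last assertion follows from \eqref{adams} and the maximal theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:avoid}]
Write the two forcings as $\dv\omega_j+(f+u-u_j)$ and $\dv\omega_j+(\tilde f+u-u_j)$, and take $G=\tilde G=G_j$. Then \eqref{hypG} holds and $\|m\|_{L^q}\le CK$. By \eqref{adams}, $\|e\|_{L^q}\le2cd_0$ for large $j$.

Divide $[0,T]$ into $N$ intervals of length $T_0\le1$, so short that $T_0^{\alpha/2}CK\le\kappa/2$. On the $i$-th interval we use $\lambda^{i-1}d_0$ in place of $d_0$. By \eqref{time}, the left side of \eqref{small} is then at most $\kappa/2+Cc\lambda^{-N}$. This is at most $\kappa$ if $c$ is small. By Lemma \ref{l:spt}(2), restricting a flow to a subinterval does not change $S_t$ after the left endpoint. Applying Proposition \ref{p:core} on each interval in turn gives $d(t)\ge\lambda^Nd_0$. We finally require $c\le\lambda^N$.
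\end{proof}

\section{Proof of Theorem \ref{t:ws}}\label{s:ws}
We use slightly deformed copies of $M_t$ as barriers. It suffices to prove $\tilde S_t\subset M_t$ for a short time. Indeed, if this holds for all $t<t_*$, it holds at $t_*$ by Lemma \ref{l:spt}(2), and we may start again from $t_*$.

Consider a family of local graphs with $\varphi,\nabla\varphi$ continuous and $\partial_t\varphi,\nabla^2\varphi\in L^2$. Its area measure satisfies Brakke's formula with equality, with the actual normal velocity. This follows by mollifying $\varphi$, as in \cite[Lemma 3.1]{MTT}, and the same argument applies to the image of the family under a smooth diffeomorphism. In particular $\mathcal H^k\llcorner M_t$ is a Brakke flow with forcing $u$ on $[t_0,T]$ for each $t_0>0$, with $\Theta$ independent of $t_0$. By Lemma \ref{l:spt}(1), both $M_t$ and $\tilde S_t$ lie within distance $R\sqrt t$ of $M_0$ for small $t$. Consequently, in each chart and for small $t$,
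\begin{equation}\label{sqrt}
|\varphi(y,t)-\varphi(y,0)|\le C\sqrt t,\qquad\text{and}\qquad\sup_{x\in\tilde S_t}\dist(x,M_t)\le C\sqrt t .
\end{equation}

\begin{lemma}\label{l:curv}
Let $\II$ be the second fundamental form of $M_t$, and put $A(t):=\|\II\|_{L^p(M_t)}$. For small $t_0<t_1$,
\[
\|A\|_{L^q(t_0,t_1)}\le Ct_0^{1/q-1/2},\qquad\int_0^{t_1}\frac{A(t)\,dt}{(t_1-t)^{k/2p}}\le Ct_1^{(1-k/p)/2}.
\]
\end{lemma}
\begin{proof}
Cover $M_0$ by finitely many charts in which $|\nabla\varphi|\le\varepsilon$ for a short time. Let $\varphi_r$ be the mollification of $\varphi(\cdot,0)$ at scale $r$. Then $|\nabla^2\varphi_r|\le C/r$, and $|\varphi-\varphi_r|\le Cr$ for $t\le2r^2$ by \eqref{sqrt}. Put $\hat\varphi:=\zeta(y)\eta(t)(\varphi-\varphi_r)$. Here $\zeta$ is a fixed cut-off function for the chart, $\eta=0$ for $t\le r^2/2$, $\eta=1$ for $t\ge r^2$, and $|\eta'|\le C/r^2$. By \eqref{graph},
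\[
|\partial_t\hat\varphi-\Delta\hat\varphi|\le C\varepsilon^2|\nabla^2\hat\varphi|+C(r^{-1}+|u|)\qquad\text{for }t\le2r^2,
\]
where the first constant depends only on $n$. The maximal regularity estimate for the heat equation \cite{HP} states that $\|\nabla^2\hat\varphi\|_{L^q_tL^p_y}\le C\|\partial_t\hat\varphi-\Delta\hat\varphi\|_{L^q_tL^p_y}$. For small $\varepsilon$ we absorb the first term and obtain $\|A\|_{L^q(r^2,2r^2)}\le Cr^{2/q-1}$. Both assertions follow by summing over dyadic time intervals, using $q>2$ and, for the second one, H\"older's inequality.
\end{proof}

Choose $X\in C_c^\infty(\R^n;\R^n)$ transversal to $M_0$. It is uniformly transversal to $M_t$ for a short time. For small $|\delta|$, let $\Psi_\delta(x):=x+\delta X(x)$ and $M^\delta_t:=\Psi_\delta(M_t)$. There is $c_2>0$ such that $\dist(M_t,M^\delta_t)\ge2c_2|\delta|$ during this time. Below, $C$ is independent of $\delta$ and of the small time $T_0$.

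At $\Psi_\delta(x)$, the velocity of $M_t^\delta$ is the normal part of $\nabla\Psi_\delta\,(h+u)(x)$. The mean curvature there differs from $h(x)$ by at most $C|\delta|(1+|\II(x)|)$. With $\omega_j,G_j$ from Lemma \ref{l:stream}, put $\omega:=\omega_j\circ\Psi_\delta^{-1}$ and $\tilde\omega:=\omega_j$. Then $|(\dv\omega)\circ\Psi_\delta-u_j|\le C|\delta|G_j$. So $\mu_t:=\mathcal H^k\llcorner M_t^\delta$ is a Brakke flow for positive times with forcing $\dv\omega+f$, where
\[
|f|\circ\Psi_\delta\le C|\delta|\,(1+|\II|+|u|+G_j)+|u-u_j| .
\]
The flow $\tilde\mu_t$ has forcing $\dv\tilde\omega+(u-u_j)$. We choose $j$ such that $\|u-u_j\|_\cU\le|\delta|$.

By \eqref{sqrt}, there is $c_3>0$ such that at time $t_0:=c_3\delta^2$ the set $\tilde S_{t_0}$ lies within distance $d_0:=c_2|\delta|$ of $M_{t_0}$. Hence $d(t_0)\ge d_0$. Since $|\Psi_\delta^{-1}(x)-x|\le Cd_0$, condition \eqref{hypG} holds with $G=CG_j\circ\Psi_\delta^{-1}$ and $\tilde G=CG_j$. By Lemma \ref{l:curv} and \eqref{time}, the left side of \eqref{small} on the interval $[t_0,T_0]$ is at most
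\[
CT_0^{\alpha/2}\big(1+|\delta|\,t_0^{1/q-1/2}\big)+CT_0^{(1-k/p)/2}+CT_0^{(1+\alpha)/2}.
\]
As $|\delta|\,t_0^{1/q-1/2}\le C|\delta|^{2/q}$, this is at most $\kappa$ for some $T_0>0$ independent of $\delta$. By Proposition \ref{p:core}, $\tilde S_t$ meets neither $M_t^{\delta}$ nor $M_t^{-\delta}$ for $t\in[t_0,T_0]$.

For small $\delta>0$, the set
\[
U:=\{(\Psi_r(x),t):x\in M_t,\ |r|<\delta,\ t_0\le t\le T_0\}
\]
is relatively open in $\R^n\times[t_0,T_0]$. Its relative boundary is the track of $M_t^{\pm\delta}$, and it contains $\tilde S_{t_0}\times\{t_0\}$. By Lemma \ref{l:spt}(3), $\tilde S_t$ lies within distance $C\delta$ of $M_t$ for $t\in[t_0,T_0]$. Letting $\delta\to0$ gives $\tilde S_t\subset M_t$ on $[0,T_0]$.

If $\tilde M_t$ is a second strong solution with $\tilde M_0=M_0$, it is a Brakke flow on each $[t_0,T]$ and satisfies \eqref{sqrt}. Nothing else was used above, so $\tilde M_t\subset M_t$. The reverse inclusion follows by symmetry. \qed

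\section{Proof of Theorem \ref{t:ls}}\label{s:ls}
We need area ratio bounds that are uniform in $u$. The following argument is the one used in \cite{TT} for the Allen--Cahn equation.

\begin{lemma}\label{l:ratio}
Let $\mu_t$ be a Brakke flow with forcing $u\in\cU$, $\|u\|_\cU\le K$, and suppose that $\mu_0(B_r(x))\le\Theta_0r^k$ for all balls, with $\Theta_0\ge1$. Then {\rm(B1)} holds with $\Theta=C(n,\sigma,\beta,q,T,K)\,\Theta_0$.
\end{lemma}
\begin{proof}
Let $\Theta_*<\infty$ be the best constant in (B1) on $[0,T_0]$. For $t\le T_0$, use \eqref{mono2} on $[0,t]$ with the pole $(x,t+r^2)$, together with \eqref{adams}. This gives
\[
r^{-k}\mu_t(B_r(x))\le C\Theta_0+C\Theta_*T_0^\alpha K^2 .
\]
If $CT_0^\alpha K^2\le1/2$, then $\Theta_*\le2C\Theta_0$. We repeat the argument finitely many times.
\end{proof}

\begin{lemma}\label{l:order}
Let two Brakke flows with phases start from $A$ and $\tilde A$, where $\overline A\subset\tilde A$. If $S\cap\tilde S=\emptyset$, then $\cI\cup S\subset\tilde\cI$.
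\end{lemma}
\begin{proof}
Lemma \ref{l:spt}(3) gives $S\subset\tilde\cI$ and $\tilde S\subset\cO$. Hence the open set $\cI\cap\tilde\cO$ equals the closed set $(\cI\cup S)\cap(\tilde\cO\cup\tilde S)$. It has finite measure and $\R^n\times[0,T]$ is connected, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ls}]
Let $\cU_0$ be the set of $u\in\cU$ which also satisfy \eqref{sob} with some exponent larger than $n$ in place of $\beta$. It contains all mollified fields, so it is dense. Let $\mathcal R$ be the set of regular values $r<1$ of $w_0$, which is dense in $(-\infty,1)$ by Sard's theorem. For $u\in\cU_0$ and $r\in\mathcal R$, choose by \cite{TT} a flow with phase starting from $\{w_0<r\}$. Denote its sets by $\cI^r[u]$, $S^r[u]$ and $\cO^r[u]$. Theorem \ref{t:avoid} and Lemma \ref{l:order} give $\cI^r[u]\cup S^r[u]\subset\cI^{r'}[u]$ for $r<r'$. Define
\[
w[u](x,t):=\inf\big(\{r\in\mathcal R:(x,t)\in\cI^r[u]\}\cup\{1\}\big).
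\]
For $s<1$, the set $\{w[u]<s\}=\bigcup_{r<s}\cI^r[u]$ is open, and $\{w[u]\le s\}=\bigcap_{r>s}(\cI^r[u]\cup S^r[u])$ is closed. So $w[u]$ is continuous. It is bounded, equals $w_0$ at $t=0$, and satisfies
\begin{equation}\label{sand}
\{w[u]<r\}\subset\cI^r[u]\subset\{w[u]\le r\}.
\end{equation}

Given $\varepsilon>0$, choose $r_0<\dots<r_N$ in $\mathcal R$ with $r_0<\min w_0$, $r_N>1-\varepsilon$ and $r_{i+1}-r_i<\varepsilon$. Let $u,u'\in\cU_0$ have norm at most $K$. By Lemma \ref{l:ratio}, the flows from these finitely many levels satisfy (B1) with a constant $\Theta$ independent of $u$ and $u'$. We regard $u'$ as $u+\tilde f$ and estimate $\tilde f$ by \eqref{adams}. If $\|u-u'\|_\cU$ is small in terms of $K$ and $\varepsilon$, Theorem \ref{t:avoid} and Lemma \ref{l:order} give $\cI^{r_i}[u]\subset\cI^{r_{i+1}}[u']$ for each $i$. By \eqref{sand} and symmetry, $|w[u]-w[u']|\le2\varepsilon$. Thus $u\mapsto w[u]$ is uniformly continuous on bounded subsets of $\cU_0$, and it extends continuously to $\cU$.

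Now let $u\in\cU$, and consider a flow as in (1). Take $r<s<r'$ with $r,r'\in\mathcal R$. For large $j$, Lemma \ref{l:ratio} and Theorem \ref{t:avoid} show that $S$ is disjoint from $S^r[u_j]$ and from $S^{r'}[u_j]$. Lemma \ref{l:spt}(3) then gives $S\subset\cO^r[u_j]\cap\cI^{r'}[u_j]$, so that $r\le w[u_j]\le r'$ on $S$. In the situation of (2), Lemma \ref{l:order} also gives $\cI^r[u_j]\subset\cI\subset\cI^{r'}[u_j]$. Letting $j\to\infty$ and then $r,r'\to s$ proves (1) and (2).

Property (2) determines $w[u]$ for $u\in\cU_0$, so the map is unique by density. Finally, the disjoint sets $\{w=s\}$ have zero Lebesgue measure for all but countably many $s$. For such $s$, (1) and (2) show that every phase starting from $\{w_0<s\}$ equals $\chi_{\{w<s\}}$ a.e.~in space-time. By continuity in $L^1$, any two such phases agree at every time.
\end{proof}

\section{Necessity of the hypotheses}\label{s:ex}
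\subsection{Compressible fields}
Given $\beta<\infty$, choose $\gamma\in(0,1)$ with $(1-\gamma)\beta<1$. Let $u$ have compact support, be smooth away from the unit sphere, and satisfy
\[
u(x)=\Big(\frac k{|x|}+\big||x|-1\big|^\gamma\Big)\frac x{|x|}\qquad\text{for }\tfrac12\le|x|\le2 .
\]
Then $u\in W^{1,\beta}\cap C^{0,\gamma}$. A centered sphere of radius $r(t)\in[\frac12,2]$ solves \eqref{law} exactly when $r'=|r-1|^\gamma$. The unit sphere is stationary. Every slightly smaller sphere reaches it in finite time, and can wait there for any length of time before moving on. So avoidance, uniqueness of strong solutions and generic uniqueness all fail without the condition $\dv u=0$.

\subsection{Supercritical fields}
Put $\tau:=T-t$. Consider the two spheres with radius $r(t)=\sqrt{1+2k\tau}$ and centers $\pm\ell(t)e_n$, where $\ell(t)=\sqrt{1+(2k+1)\tau}$. They are disjoint for $t<T$ and touch at the origin at $t=T$. Write $x=(x',x_n)$. Let $\vartheta$ be a smooth cut-off function equal to $1$ on a large ball containing the spheres, and define
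\[
\psi:=-\frac{(2k+1)\,x_n}{|x|^2+\tau}\,\vartheta(x),\qquad
u:=\psi e_n+\frac1k\big\{(x'\cdot\nabla'\psi)\,e_n-\partial_n\psi\,(x',0)\big\}.
\]
Direct differentiation gives $\dv u=0$. The spheres have the equations $|x|^2+\tau=\pm2\ell x_n$, so $\psi=\pm\ell'$ is constant on each of them. The term in braces is orthogonal to $\nabla\psi$ and vanishes where $\nabla\psi=0$, hence it is tangent to the spheres. Thus $u^\perp=\pm\ell'e_n^\perp$. Since $r'=-k/r$, both spheres solve \eqref{law} classically for $t<T$.

We have $|u|+|\nabla u|\le C(|x|^2+\tau)^{-1}$, and so $\|u(\cdot,t)\|_{W^{1,\beta}}\le C\tau^{n/2\beta-1}$ for $\beta>n/2$. Hence $u\in L^q((0,T);W^{1,\beta})$ whenever $\beta>n/2$ and $n/\beta+2/q>2$. For divergence free fields, the scaling condition in \eqref{sob} is therefore sharp, apart from the case of equality.

\end{document}
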